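\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem*{maindefinition}{Definition}
\newtheorem*{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Connectedness and Levi-flat hypersurfaces]{A connectedness theorem for leaves and nonexistence of Lipschitz Levi-flat hypersurfaces in $\CP^n$, $n\ge 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This paper gives an elementary proof of the theorem of Cao and Shaw \cite{CS} that $\CP^n$ contains no Lipschitz Levi-flat hypersurface when $n\ge3$. The real analytic case is due to Lins Neto \cite{LN} and the smooth case to Siu \cite{Si}. Cao, Shaw and Wang \cite{CSW} lowered the required regularity to $C^{2,\alpha}$ before the Lipschitz case was reached in \cite{CS}. Other proofs, all under stronger smoothness assumptions, were given by Ni--Wolfson \cite{NW}, Iordan--Matthey \cite{IM} and Brunella \cite{Br}. See \cite{Sh} for a recent survey.

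We use the definition of \cite{CS}. As there, real hypersurfaces of $\CP^n$ are nonempty, compact and without boundary.

\begin{maindefinition}
A real hypersurface $M$ is Lipschitz if near each of its points it is, in suitable coordinates, the graph of a Lipschitz function. It is Levi-flat if in addition it has local foliations whose leaves are complex manifolds of dimension $n-1$.
\end{maindefinition}

We need only the following consequence of being foliated. Each point of $M$ has an open neighborhood $U$ in $\CP^n$ such that $M\cap U$ is a union of connected closed complex submanifolds of $U$ of dimension $n-1$. These are called \emph{plaques}. The same then holds for all smaller open sets. No regularity of the foliation in the transverse direction is assumed.

\begin{maintheorem}
If $n\ge3$, then no Lipschitz hypersurface of $\CP^n$ is Levi-flat.
\end{maintheorem}

We prove that every leaf $L$ would be compact, which is absurd because two compact leaves would meet. The key step is to join any pair of points of $L$ that are close in $\CP^n$ to the diagonal of $L\times L$ through pairs that stay close. During such a motion the two points cannot pass from different plaques to the same plaque. So they were in one plaque from the start, and $L$ cannot accumulate on itself.

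The proof in \cite{CS} solves a $\bar\partial_b$-equation on $M$. It uses Takeuchi's theorem, weighted $\bar\partial$-Neumann operators, curvature forms with measurable coefficients, and trace, Schauder and Besov estimates. None of these appears below, and no equation is solved. Besides calculus, point-set topology and local function theory, we use two textbook facts:
\begin{itemize}
\item[(i)] the complement of a proper analytic subset of a connected complex manifold is connected;
\item[(ii)] two compact complex submanifolds of $\CP^n$ meet if their dimensions add up to at least $n$ (Chow and B\'ezout, or \cite{Fr}).
\end{itemize}

The strategy comes from Fulton and Hansen \cite{FH}. They deduce from their connectedness theorem that an unramified map from an irreducible projective variety of dimension greater than $n/2$ to $\CP^n$ is an embedding. We adapt that deduction to a leaf not known to be compact. The concavity of the distance between two complex submanifolds, of which Lemma \ref{levi} is a version, goes back to Frankel \cite{Fr} and Barth \cite{Ba}. It was combined with Morse theory to prove connectedness theorems for compact manifolds in \cite{SW} and \cite{FMR}. The closest work on Levi-flat manifolds is that of Ni and Wolfson \cite{NW}. They apply this method to $M$ itself, find that $M$ is simply connected, and finish with Haefliger's theorem, which needs real analyticity. Working on a single leaf removes the need for smoothness. The price is the loss of compactness, which we handle by compactly supported perturbations in the manner of the bump method of Andreotti and Grauert \cite{AG}.

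The paper is arranged as follows. Section 1 contains two lemmas on sublevel sets. In Section 2 we prove the connectedness statement and deduce compactness for immersed complex manifolds satisfying two local conditions. In Section 3 we check these conditions for the leaves of $M$ and prove the theorem. Section 4, which is not needed for the proof, records an extension to laminations and explains why the argument stops at $\CP^2$.

\section{Components of sublevel sets on complex manifolds}

Let $X$ be a metrizable complex manifold. We say that a function $F$ has \emph{index at least $k$} at a point if $F$ is real and smooth near the point, and its Levi form $\mathcal L(\xi)=\sum F_{z_j\bar z_l}\,\xi_j\bar\xi_l$ there is negative definite on a complex subspace of dimension $k$. This condition is stable under $C^2$-small perturbations. Restriction to a complex submanifold lowers the index by at most the codimension.

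\begin{lemma}\label{local}
Suppose that $F(a)=0$ and that $F$ has index at least $2$ at $a$. Then $a$ lies in the closure of $\{F<0\}$, and $a$ has a neighborhood $W$ such that $W\cap\{F<0\}$ is connected.
\end{lemma}

\begin{proof}
If $dF(a)\ne0$, use the implicit function theorem. Otherwise let $H$ be the real Hessian of $F$ at $a$, so that $H(\xi)+H(i\xi)=4\mathcal L(\xi)$. Let $E$ be a complex $2$-plane on which $\mathcal L$ is negative definite. Every real $3$-dimensional subspace of $E$ contains a complex line, so $H$ is not positive semidefinite on it. Hence $H$ is negative definite on some real $2$-plane.

Take real coordinates $(u,v)\in\R^2\times\R^k$ centered at $a$ in which this plane is $\{v=0\}$. Choose a closed disc $D\subset\R^2$ and a ball $V\subset\R^k$ about the origin such that $F(\cdot,v)$ is strictly concave on $D$ for all $v\in V$. Then $F(u,0)<0$ for $u\in D\setminus\{0\}$, which proves the first assertion.

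Shrink $V$ so that $F<0$ on the connected set $\partial D\times V$, and put $W=D\times V$. Given $(u,v)\in W$ with $F(u,v)<0$, draw a chord of $D$ through $u$. By concavity, $F(\cdot,v)$ is nonincreasing from $u$ toward at least one end of the chord. So $(u,v)$ is joined to $\partial D\times V$ inside $W\cap\{F<0\}$.
\end{proof}

\begin{lemma}\label{bump}
Let $F:X\to[-\infty,\infty)$ be continuous, and let $\theta\ge0$ be smooth with compact support. Suppose that for each $t\in[0,1]$ the function $F-t\theta$ has index at least $2$ at all of its zeros. If $p,q\in\{F<0\}$ are joined by a path in $\{F<\theta\}$, then they are joined by a path in $\{F<0\}$.
\end{lemma}

\begin{proof}
Put $\Omega_t=\{F<t\theta\}$, and let $T$ be the set of $t\in[0,1]$ for which $p$ and $q$ are joined in $\Omega_t$. Then $1\in T$, and $T$ is open because paths are compact. It suffices to show that the complement of $T$ is open.

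Let $t\notin T$. Then $\Omega_t$ is the union of disjoint open sets $A\ni p$ and $B\ni q$. By Lemma \ref{local}, each zero of $F-t\theta$ lies in exactly one of $\overline A$ and $\overline B$. Thus $\overline A$ and $\overline B$ are disjoint, and their union is $\{F\le t\theta\}$. Choose disjoint open sets $A'\supset\overline A$ and $B'\supset\overline B$. On the closed set $Z=X\setminus(A'\cup B')$ we have $F>t\theta$. Since $Z\cap\supp\theta$ is compact, we also have $F>s\theta$ on $Z$ for all $s$ near $t$. For such $s$ we get $\Omega_s\subset A'\cup B'$, and hence $s\notin T$.
\end{proof}

\section{Connectedness and compactness for immersed complex manifolds in $\CP^n$}

Let $d$ be the Fubini--Study distance, normalized so that $\cos d(x,y)=|\langle x,y\rangle|/(|x||y|)$ in homogeneous coordinates. Put
\begin{equation}
\phi(x,y)=\log\sin^2d(x,y)=\log\frac{|x\wedge y|^2}{|x|^2|y|^2}.
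\end{equation}
As $d$ increases from $0$ to $\pi/2$, the function $\phi$ increases from $-\infty$ to $0$.

\begin{lemma}\label{levi}
The function $\phi$ has index at least $n+1$ at every point of $\CP^n\times\CP^n$ where $-\infty<\phi<0$.
\end{lemma}

\begin{proof}
After a unitary transformation the point is $([1:s:0],[1:-s:0])$, where $0\in\C^{n-1}$ and $s=\tan(d/2)\in(0,1)$. Consider the submanifold of dimension $n+1$ formed by the pairs
\[
x=[1:z_1:w],\qquad y=[1:z_2:w],\qquad z_1,z_2\in\C,\quad w\in\C^{n-1}.
\]
On it $|x\wedge y|^2=|x\wedge(y-x)|^2=|z_1-z_2|^2(1+|w|^2)$, so
\[
\phi=\log|z_1-z_2|^2+\log(1+|w|^2)-\sum_{j=1}^2\log(1+|z_j|^2+|w|^2).
\]
The first term is pluriharmonic. The Levi form at $(z_1,z_2,w)=(s,-s,0)$ is therefore
\[
-\frac{|dz_1|^2+|dz_2|^2}{(1+s^2)^2}-\frac{1-s^2}{1+s^2}\,|dw|^2,
\]
which is negative definite.
\end{proof}

For the rest of this section, $L$ is a connected complex manifold of dimension $m$, and $f:L\to\CP^n$ is a holomorphic immersion. We write $d$ and $\phi$ also for their pull-backs to $L\times L$, and $d_L$ for the path distance of the induced metric on $L$. Consider two conditions.

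\begin{itemize}
\item[(A)] Each point of $\CP^n$ has an open neighborhood $U$ such that $f:P\to U$ is proper for every component $P$ of $f^{-1}(U)$.
\item[(B)] There are $r,C>0$ such that $d_L(x,y)\le C\,d(x,y)$ whenever $d_L(x,y)\le r$.
\end{itemize}

Condition (A) provides cut-off functions on $L$ with only finitely many local models.

\begin{lemma}\label{cutoff}
Assume {\rm(A)}. There is a finite set $\mathcal S$ of smooth functions $\CP^n\to[0,1]$ with the following property. For every compact $K\subset L$ there is $\kappa\in C_0^\infty(L)$, equal to $1$ on $K$, which agrees near each point of $L$ with $\chi\circ f$ for some $\chi\in\mathcal S$.
\end{lemma}

\begin{proof}
Cover $\CP^n$ by sets $U_1,\dots,U_N$ as in (A), and take a smooth partition of unity with $\supp\chi_j\subset U_j$. Let $\mathcal S$ consist of the sums $\sum_{j\in J}\chi_j$ with $J\subset\{1,\dots,N\}$.

The compact set $K\cap f^{-1}(\supp\chi_j)$ meets only finitely many components of $f^{-1}(U_j)$. Let $V_j$ be their union. Define $\kappa_j=\chi_j\circ f$ on $V_j$ and $\kappa_j=0$ elsewhere. By (A), $\kappa_j$ vanishes outside a compact subset of the open set $V_j$. So it agrees locally with either $\chi_j\circ f$ or $0$, and it equals $\chi_j\circ f$ on $K$. Take $\kappa=\sum\kappa_j$.
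\end{proof}

\begin{proposition}\label{connected}
Assume {\rm(A)} and $2m>n$. If $x,y\in L$ and $d(x,y)<\delta$, then $(x,x)$ is joined to $(x,y)$ by a path in $L\times L$ along which $d<\delta$.
\end{proposition}

\begin{proof}
Let
\[
c=\inf_\gamma\,\max_\gamma\phi\ \le\ 0,
\]
where $\gamma$ runs over all paths in $L\times L$ from $(x,x)$ to $(x,y)$. It suffices to prove $c=\phi(x,y)$. Suppose instead that $c>\phi(x,y)$.

The set $\{z\in L:\phi(x,z)=0\}$ is the preimage of the hyperplane orthogonal to $f(x)$, and it contains neither $x$ nor $y$. By (i), some path from $x$ to $y$ in $L$ avoids it. Hence $-\infty<c<0$.

Lemma \ref{levi} therefore applies at every point of the compact set
\[
\Sigma=\{c\le\phi\le c/2\}\subset\CP^n\times\CP^n.
\]
Since $\mathcal S$ is finite, there is $\eta\in(0,|c|/2]$ such that all the functions
\begin{equation}\label{models}
\phi(u,v)-t\eta\,\chi(u)\chi'(v),\qquad \chi,\chi'\in\mathcal S,\quad 0\le t\le1,
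\end{equation}
have index at least $n+1$ at every point of $\Sigma$.

Having fixed $\eta$, choose a path $\gamma$ on which $\phi<c+\eta$, and a compact set $K\subset L$ with $\gamma\subset K\times K$. Take $\kappa$ from Lemma \ref{cutoff}, and define on $X=L\times L$
\[
F=\phi-c,\qquad \theta(u,v)=\eta\,\kappa(u)\kappa(v).
\]
Then $F<\theta$ on $\gamma$, and $F<0$ at its endpoints. Let $t\in[0,1]$. Since $0\le\theta\le\eta$, every zero of $F-t\theta$ is mapped into $\Sigma$. Near such a zero, $F-t\theta$ differs by a constant from the pull-back of one of the functions \eqref{models}. Its index there is thus at least
\begin{equation}\label{count}
(n+1)-2(n-m)=2m-n+1\ \ge\ 2.
\end{equation}
By Lemma \ref{bump}, the endpoints of $\gamma$ are joined by a path on which $\phi<c$. This contradicts the definition of $c$.
\end{proof}

\begin{theorem}\label{compact}
If {\rm(A)} and {\rm(B)} hold and $2m>n$, then $L$ is compact.
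\end{theorem}

\begin{proof}
Decrease the number $r$ in (B) so that every closed ball of radius $r$ in $\CP^n$ lies in one of the sets $U$ of (A). An open $d_L$-ball of radius $r$ is connected and is mapped into such a closed ball. By (A), it is relatively compact in $L$.

Put $\delta=r/C$, and let $d(x,y)<\delta$. Along the path given by Proposition \ref{connected}, the continuous function $d_L$ starts at $0$. It never takes the value $r$, for then (B) would give $r\le Cd<C\delta=r$. Hence
\begin{equation}\label{near}
d(x,y)<\delta\quad\Longrightarrow\quad d_L(x,y)<r.
\end{equation}
Since $\CP^n$ is compact, $f(L)$ is covered by finitely many open balls of radius $\delta$ with centers in $f(L)$. By \eqref{near}, $L$ is covered by finitely many $d_L$-balls of radius $r$. So $L$ is compact.
\end{proof}

\section{The leaves of a Lipschitz Levi-flat hypersurface and nonexistence for $n\ge3$}

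The next lemma is the only place where the Lipschitz condition enters.

\begin{lemma}\label{leaves}
Let $M\subset\CP^n$, $n\ge2$, be a Lipschitz Levi-flat hypersurface. Then $M$ is a disjoint union of injectively immersed connected complex manifolds of dimension $n-1$, its leaves, and every leaf satisfies {\rm(A)} and {\rm(B)}.
\end{lemma}

\begin{proof}
Fix $a\in M$. Since $M$ is a Lipschitz graph, its chords near $a$ make an angle bounded below with some fixed real line. This property survives a $C^1$ change of coordinates. So there are affine coordinates $(z,w)\in\C^{n-1}\times\C$ centered at $a$, and a constant $\Lambda\ge1$, such that
\begin{equation}\label{cone}
|\im(w-w')|\le\Lambda\bigl(|z-z'|+|\re(w-w')|\bigr)
\end{equation}
for all $(z,w),(z',w')\in M$ near $a$. A tangent vector $(\zeta,\tau)$ of a plaque then satisfies $|\im\tau|\le\Lambda(|\zeta|+|\re\tau|)$. So do its complex multiples, and hence $|\tau|\le\Lambda|\zeta|$. Thus plaques near $a$ are locally holomorphic graphs $w=g(z)$ with $|dg|\le\Lambda$.

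For two such graphs, \eqref{cone} gives $|\im(g-h)|\le\Lambda|\re(g-h)|$. By the open mapping theorem, $g-h$ vanishes identically near any of its zeros. So any two plaques meet in a set that is open in both, and the plaques make the set $M$ into a complex manifold of dimension $n-1$. The leaves are its components. In this structure the plaques of an open set $U$ are connected, open and closed in $M\cap U$, so they are its components. They are closed submanifolds of $U$, which gives (A) at points of $M$. At other points take $U=\CP^n\setminus M$.

To prove (B), choose $\rho>0$ so small that on $U=\{|z|<2\rho,\ |w|<4\Lambda\rho\}$ the inequality \eqref{cone} holds, $M\cap U$ is a union of plaques, and $d$ is comparable to the Euclidean distance. Let $x\in M$ satisfy $|z(x)|<\rho/2$ and $|w(x)|<\Lambda\rho$. Lift a segment in $\{|z|<\rho\}$ starting at $z(x)$ to the plaque through $x$. The slope bound keeps the lift in the compact set $\{|z|\le\rho,\ |w|\le3\Lambda\rho\}$. As the plaque is closed in $U$, the whole segment lifts. So the plaque contains a graph $G$ through $x$, of slope at most $\Lambda$, over the entire ball $\{|z|<\rho\}$.

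Let $L$ be the leaf through $x$. For some $r>0$ independent of $x$, every path in $L$ of length at most $2r$ starting at $x$ stays in $U\cap\{|z|<\rho\}$, and therefore in $G$. So $d_L(x,y)\le r$ implies $y\in G$. Lifting the segment from $z(x)$ to $z(y)$ then gives
\[
d_L(x,y)\le C_1|z(x)-z(y)|\le C_2\,d(x,y),
\]
with constants independent of $x$ near $a$. Since $M$ is compact, (B) follows.
\end{proof}

\begin{proof}[Proof of the theorem]
Suppose that $M\subset\CP^n$ is a Lipschitz Levi-flat hypersurface and $n\ge3$. Then $2(n-1)>n$. By Lemma \ref{leaves} and Theorem \ref{compact}, every leaf is a compact complex hypersurface of $\CP^n$. Since $M$ has real dimension $2n-1$, there is more than one leaf. Distinct leaves are disjoint, and this contradicts (ii).
\end{proof}

\section{Laminations and the case of $\CP^2$}

Section 2 does not require the leaves to fill a real hypersurface. Call a compact set $M\subset\CP^n$ \emph{laminated by complex $m$-manifolds} if it is covered by relatively open sets $V$ with homeomorphisms $\Psi:B\times T\to V$ of the following kind. The set $B\subset\C^m$ is a ball, $T$ is a topological space, each $\Psi(\cdot,t)$ is a holomorphic immersion, and any two plaques $\Psi(B\times\{t\})$ of these charts meet in a set open in both.

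\begin{corollary}
A nonempty compact subset of $\CP^n$ laminated by complex $m$-manifolds with $2m>n$ consists of a single compact leaf.
\end{corollary}

\begin{proof}
Write $V=M\cap U$ with $U$ open. The plaques of $V$ are closed submanifolds of $U$, so each leaf satisfies (A). By Cauchy's estimates, the $z$-derivatives of $\Psi(z,t)$ are continuous in $(z,t)$. Hence near any $(z_0,t_0)$ the maps $\Psi(\cdot,t)$ are uniformly bi-Lipschitz on a fixed ball about $z_0$. Leafwise paths that start near $\Psi(z_0,t_0)$ and are shorter than a fixed length stay in the image of this ball. By compactness of $M$, this gives (B). Now apply Theorem \ref{compact} and (ii).
\end{proof}

In particular, the theorem holds for topological hypersurfaces foliated in this sense. The statement for $m=n-1$ appears in the survey \cite{MP} as the most general form of the nonexistence problem, and the corollary proves it for $n\ge3$. Ni and Wolfson \cite{NW} excluded real analytic Levi-flat submanifolds of $\CP^n$ of real dimension $2m+1$ in the same range $2m>n$, and they asked about the smooth case. The corollary excludes those too.

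Our argument does not decide whether $\CP^2$ contains a Levi-flat hypersurface. For $n=2$ and $m=1$, the count \eqref{count} gives only one negative direction, and Lemma \ref{local} no longer applies. Theorem \ref{compact} itself fails there, since the universal covering $\C\to E\subset\CP^2$ of a smooth cubic satisfies (A) and (B). A proof of compactness of the leaves in $\CP^2$ would have to use more about them, such as their injectivity, which plays no role in Section 2.

\end{document}
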